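\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsthm}
\newcounter{parag}
\newcommand{\sect}[1]
{\refstepcounter{parag}
\begin{center} { \bf\S\,\theparag. #1} \end{center}}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[parag]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\noindent{UDC 512.542}

\begin{center}\textbf{Spectra of finite symplectic and orthogonal groups\\ via the natural module}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Introduction}\end{center}

The orders of the elements of a finite group $G$ form a set $\omega(G)$, called the \textit{spectrum} of $G$.
Buturlakin \cite{But} determined this set for $Sp_{2n}(q)$, $PSp_{2n}(q)$, $\Omega_{2n+1}(q)$,
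$\Omega^\pm_{2n}(q)$, $P\Omega^\pm_{2n}(q)$ and, when $q$ is odd, for $SO_{2n+1}(q)$ and $SO^\pm_{2n}(q)$. We give
a short proof of all these results, for the same $n$ and $q$, by linear algebra.

The original proof rests on three results about groups of Lie type. Orders of unipotent elements come from a theorem
of Testerman \cite{Tes}. Orders of semisimple elements come from the cyclic structure of maximal tori \cite{BG}. The
other orders come from Carter's parametrization \cite{Car1,Car2} of the reductive subgroups of maximal rank, which are
described in full and then compared, one family at a time. We know of no other proof of the complete description, and
\cite{But} is still the standard reference (see \cite[Section 2.2]{GSV}).

We use none of these three results, and no classification of conjugacy classes. A semisimple isometry splits the
natural module into pieces that we call cells. If it commutes with an element of order $p^k$, where $p$ is the
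characteristic, then either it acts as $\pm1$ on a large subspace, or some cell is repeated $p^{k-1}+1$ times.
Deleting the repetitions does not change the order of the isometry, and almost always frees enough room for an element
of order $p^k$. This argument (Proposition \ref{p:main}) is made once, for all families and all characteristics. What
remains is to find the exponents of a few explicit abelian groups.

The decomposition into cells and its proof by hermitian forms are classical \cite{Wall,Mil,Hup}. Closest to our
method are the papers of Guest, Morris, Praeger and Spiga \cite[Section 2]{GMPS} and of Spiga \cite{Spi}. They
combine this decomposition with a replacement of repeated summands to study the \textit{largest} element order, a
problem treated earlier in \cite{KS}. The idea of comparing an element with one whose unipotent part acts on a
subspace of least possible rank is taken from \cite{But}. The facts in our lemmas are known, and we prove them
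directly. The contribution of this paper is the uniform reduction, together with the observation that it gives the
exact spectra.

One formula for $\Omega^\pm_{2n}(q)$ is false as printed in the arXiv version of \cite{But}, because of a wrong sign.
We prove the corrected formula and give a counterexample to the printed one at the end of \S\,\ref{s:orth}.
According to \cite{GSV}, corrections to \cite{But} appear in \cite[Lemma 2.3]{Gr}. We have not compared our formula
with that lemma and claim no novelty for the correction.

\sect{Preliminary facts and constructions}

Throughout, $q$ is a power of a prime $p$ and $F=GF(q)$. Signs are identified with the numbers $\pm1$. Round and
square brackets around integers denote the greatest common divisor and the least common multiple. The exponent of a
group $A$ is $\exp A$.

Let $V$ be an $F$-space with a nondegenerate bilinear form $f$, of one of three \textit{types}:
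\begin{itemize}
\item[$C$:] $\dim V=2n$ and $f$ is alternating;
\item[$B$:] $\dim V=2n+1$, $q$ is odd, and $V$ has a quadratic form $Q$;
\item[$D$:] $\dim V=2n$ and $V$ has a quadratic form $Q$ of sign $\varepsilon$.
\end{itemize}
In types $B$ and $D$ we have $f(x,y)=Q(x+y)-Q(x)-Q(y)$. We call $n$ the \textit{rank} of $V$. We use the following
textbook facts (see \cite{Tay} or \cite[Chapter 2]{KL}).

(F1) Every isometry between subspaces of $V$ extends to $V$ (Witt's theorem). The space $V$ is an orthogonal sum of
$n$ planes and, in type $B$, a line. It is determined by $n$ in type $C$, by $n$ and $\varepsilon$ in type $D$, and by
$n$ up to rescaling of $Q$ in type $B$. The sign is multiplicative on orthogonal sums, and a space of type $D$ has
$(q^n-\varepsilon)(q^{n-1}+\varepsilon)$ nonzero singular vectors.

(F2) In types $B$ and $D$, the isometries $g$ with $\rk(g-1)$ even form a subgroup $S(V)$ of index $2$ in the group of
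all isometries. It equals $SO(V)$ for odd $q$, and $\Omega(V)$ for even $q$ and $n\geqslant3$. For even $q$, the
orthogonal group of dimension $2m+1$ is isomorphic to $Sp_{2m}(q)$. As in \cite[Corollary 3]{But}, we identify
$\Omega_{2m+1}(q)$ with this group.

(F3) For odd $q$, the spinor norm $\theta$ is a homomorphism from the orthogonal group to $F^*/F^{*2}$ that sends the
reflection in $v$ to $Q(v)$, and $\Omega(V)=SO(V)\cap\ker\theta$. For $n\geqslant 4$ the center of
$\Omega^\varepsilon_{2n}(q)$ is $\Omega(V)\cap\{\pm1\}$ and has order $(4,q^n-\varepsilon)/2$.

In type $C$ we put $S(V)=Sp(V)$. We write $S$ for $S(V)$.

Let $d\geqslant1$, $\delta=\pm$ and $K=GF(q^d)$. Let $E=E(d,\delta)$ be the algebra $K\times K$ if $\delta=+$, and
$GF(q^{2d})$ if $\delta=-$. Write $x\mapsto\bar x$ for its nontrivial $K$-automorphism. The group
$$T_E=\{t\in E: t\bar t=1\}$$
is cyclic of order $q^d-\delta$, and $t-1$ is invertible for $1\neq t\in T_E$.

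A finite $E$-module with a nondegenerate hermitian form $H$ has an orthonormal basis. (For $\delta=-$ this is
standard, and for $\delta=+$ it is the existence of dual bases.) We denote such a module with $r$ basis vectors by
$E^r$, and make it a nondegenerate symplectic or quadratic $F$-space by putting
\begin{equation}\label{e:forms}
f(x,y)=\Tr_{E/F}(\iota H(x,y)),\qquad Q(x)=\Tr_{K/F}H(x,x).
\end{equation}
In the quadratic case $\iota=1$. In the symplectic case $Q$ is omitted and $\iota$ is a fixed unit of $E$ with
$\bar\iota=-\iota$. Acting by scalars, $T_E$ is a subgroup of $S(E^r)$.

The space $E=E^1$ is called a \textit{cell}. It has rank $d$. A quadratic cell has sign $\delta$: for $\delta=+$ the
subspace $K\times0$ is totally singular, and for $\delta=-$ there are $(q^d+1)(q^{d-1}-1)$ nonzero singular vectors.
By (F1), every nondegenerate plane is a cell.

A \textit{signed partition} $\lambda$ is a list of pairs $(d_1,\delta_1),\dots,(d_s,\delta_s)$, possibly empty. Put
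$$\ell(\lambda)=s,\quad |\lambda|=\sum d_i,\quad \sgn\lambda=\prod\delta_i,\quad
[\lambda]=[q^{d_1}-\delta_1,\dots,q^{d_s}-\delta_s].$$
Let $W_\lambda$ be the orthogonal sum of the cells $E(d_i,\delta_i)$, and let $T_\lambda$ be the direct product of
their groups $T_E$. Then $\exp T_\lambda=[\lambda]$.

\begin{lemma}\label{l:cells}
Let $h\in S$ have order prime to $p$. Then $V$ is an orthogonal sum of cells $E$, on each of which $h$ acts as an
element of $T_E$, and, in type $B$, of a line fixed by $h$. The cells on which $h=\pm1$ are planes. An eigenvalue
$\xi\neq\pm1$ of multiplicity $r$ gives $r$ cells that form a space $E^r$ on which $h$ acts as a scalar from $T_E$.
\end{lemma}

\begin{proof}
The algebra $F[h]$ is a product of fields. Taking adjoints with respect to $f$ is an automorphism $a\mapsto\bar a$ of
it with $\bar h=h^{-1}$. So $F[h]$ is a product of invariant ideals $E$, each of which is a field or a pair of
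interchanged fields. The space $V$ is the orthogonal sum of the subspaces $M=EV$, and each eigenvalue of $h$ occurs
on just one of them. Let $t$ be the component of $h$ in $E$. Then $E=F[t]$ and $t\bar t=1$.

Suppose that $\bar t\neq t$. Then $E$ is one of the algebras $E(d,\delta)$. For $x,y\in M$ define $H(x,y)\in E$ by
$$f(ax,y)=\Tr_{E/F}(\iota aH(x,y))\quad\text{for all }a\in E.$$
Since $f(ax,y)=f(x,\bar ay)$, the form $H$ is hermitian. It is nondegenerate because $f$ is. In the quadratic case the
function $Q(x)-\Tr_{K/F}H(x,x)$ is additive and $h$-invariant, so it vanishes on $(h-1)M=M$. Thus (\ref{e:forms})
holds and $M=E^r$ for some $r$. As $E=F[t]$, the eigenvalues of $t$ on $E$ are simple, so on $M$ they have
multiplicity $r$.

If $\bar t=t$, then $t=\pm1$. The spaces $E^r$ have even dimension, and $\rk(h-1)$ is even in types $B$ and $D$.
Hence $\dim M$ is odd only when $t=1$ and the type is $B$. It remains to split $M$ as in (F1).
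\end{proof}

For $k\geqslant1$ we always write $P=p^{k-1}$, and we put
$$n(k)=\left\lceil\frac{P+1}{2}\right\rceil\text{ in types $B$ and $C$},\qquad
n(k)=\left\lceil\frac{P+3}{2}\right\rceil\text{ in type $D$}.$$

\begin{lemma}\label{l:unip}
$1)$ The group $S$ has an element of order $p^k$ if and only if $n\geqslant n(k)$.

$2)$ The group $S(E^{P+1})$ has an element of order $p^k$ that commutes with $T_E$.
\end{lemma}

\begin{proof}
Since $u^P-1=(u-1)^P$, a unipotent element $u$ has order at least $p^k$ exactly when it has a Jordan block of size
greater than $P$. Let $u\in S$ have order $p^k$. Then $\dim V\geqslant P+1$. This gives $n\geqslant n(k)$ in type $C$,
and also in type $B$, where $P$ is odd. In type $D$ put $r_j=\rk(u-1)^j$. Then $2n=r_0>r_1>\dots>r_P>0$. The numbers
$r_1$ and $r_P$ are even, because $u,u^P\in S$. Hence
$$2n\geqslant r_1+2\geqslant r_P+(P-1)+2\geqslant P+3.$$

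To construct elements, let $R$ be $E$, or $F$ with the trivial involution. Let $u$ be multiplication by $x$ on
$R[x]/(x-1)^r$. Take a function $c:\mathbb Z\to R$ whose $(r-1)$th difference is an invertible constant $\gamma$. Its
$r$th difference is zero, so $\langle x^i,x^j\rangle=c(i-j)$ defines a $u$-invariant sesquilinear form. This form is
nondegenerate: a nonzero left radical would contain a nonzero fixed vector $a(x-1)^{r-1}$ of $u$, whereas
$\langle a(x-1)^{r-1},1\rangle=a\gamma\neq0$. We use the functions
$$c_1(i)=\binom{i+n-1}{2n-1},\qquad c_2(i)=\alpha\binom{i}{r-1}+\bar\alpha\binom{-i}{r-1}.$$

For $R=F$ and $r=2n$, the function $c_1$ has $\gamma=1$, $c_1(0)=0$ and $c_1(-i)=-c_1(i)$. So the form is
alternating, and 1) follows in type $C$. The function $c_2$ has $\gamma=\alpha+(-1)^{r-1}\bar\alpha$ and
$c_2(-i)=\overline{c_2(i)}$. Taking $R=F$, $r=2n+1$ and $\alpha=1$, we get 1) in type $B$. Taking $R=E$, $r=P+1$ and
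any $\alpha$ that makes $\gamma$ invertible, we get 2), since $u-1$ has even rank $2dP$ over $F$.

Finally, let $V$ have type $D$ and $n\geqslant n(k)$. Choose $v$ with $Q(v)\neq0$. By (F2) and the cases just
treated, the $(2n-1)$-dimensional space $v^\perp$ has an isometry of order $p^k$. Extend it to $V$ by Witt's theorem.
If necessary, multiply the extension by the reflection in $v$, which is trivial on $v^\perp$. We obtain an element of
$S$ of order divisible by $p^k$.
\end{proof}

The following abelian $p'$-subgroups of $S$ will be called \textit{standard}.
\begin{itemize}
\item[(0)] Of \textit{level} $0$: the group $T_\lambda$, where $V$ is $W_\lambda$, with a line added in type $B$. Here
$|\lambda|=n$, and $\sgn\lambda=\varepsilon$ in type $D$.

\item[(I)] Of level $k\geqslant1$: the group $Z_U\times T_\lambda$, where $V=U\perp W_\lambda$, the space $U$ has
rank $n(k)$, and $Z_U=S(U)\cap\{\pm1\}$. Here $|\lambda|=n-n(k)$ and $\sgn\lambda$ is arbitrary.

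\item[(II)] Of level $k\geqslant1$, only in type $D$ and for $P\leqslant2$: the group $T_E\times T_\lambda$, where
$V=E^{P+1}\perp W_\lambda$ and $E=E(1,\delta)$. Here $|\lambda|=n-P-1$ and $\sgn\lambda=\varepsilon\delta^{P+1}$.
\end{itemize}
By (F1), these decompositions exist for all the indicated $\lambda$ and $\delta$. By Lemma \ref{l:unip}, a standard
subgroup of level $k$ commutes with an element of $S$ of order $p^k$. The next proposition is a converse.

\begin{prop}\label{p:main}
Let $h\in S$ have order prime to $p$ and commute with an element $u\in S$ of order $p^k$, $k\geqslant0$. Suppose that
$h$ lies in no standard subgroup of level $k$. Then $k\geqslant1$, and $|h|$ divides $[\lambda]$ for some nonempty
$\lambda$ with $|\lambda|=n-n(k)$. If $p$ is odd, then one can take $\ell(\lambda)\geqslant2$, except possibly in the
following cases:
\begin{itemize}
\item[$(a)$] $n=2$;
\item[$(b)$] the type is $B$, $n=n(k)+1$ and $|h|=2$;
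\item[$(c)$] the type is $D$, $n=4$, $\varepsilon=+$, $V=E^{P+1}$ and $h\in T_E$, where $E=E(d,\delta)$,
$d=n-n(k)$, and either $P=1$, $d=2$ or $P=3$, $d=1$.
\end{itemize}
\end{prop}

\begin{proof}
Decompose $V$ by Lemma \ref{l:cells}. This puts $h$ in a standard subgroup of level $0$, so $k\geqslant1$. Over the
algebraic closure of $F$, the element $u$ preserves the eigenspaces of $h$. It has order $p^k$ on one of them, say
$V_\xi$.

Let $\xi=\pm1$. Then $V_\xi$ may be regarded as a nondegenerate subspace of $V$, and $u$ induces an element of
$S(V_\xi)$. This is clear in type $C$ and for odd $p$. For $p=2$ in type $D$, the eigenspaces $V_\zeta$ and
$V_{\zeta^{-1}}$ with $\zeta\neq1$ are distinct and dual, so they make equal contributions to $\rk(u-1)$. Hence $u-1$
has even rank on $V_1$, as claimed.

Now apply Lemma \ref{l:unip} to $V_\xi$. Suppose first that $V_\xi$ has the same type as $V$. Then it contains at least
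$n(k)$ of the planes of the decomposition. Let $U$ be the sum of $n(k)$ of them, together with the line in type $B$.
Then $h$ lies in a subgroup (I), contrary to the hypothesis. So $V$ has type $B$, $\xi=-1$, and $V_\xi$ has type $D$.
Thus $V_\xi$ consists of at least $n(k)+1$ planes. Delete $n(k)$ of them, and let $\lambda$ list all the remaining
cells of $V$. Then $|h|$ divides $[\lambda]$, and $\ell(\lambda)=1$ implies $(b)$.

Let $\xi\neq\pm1$. Since $\dim V_\xi\geqslant P+1$, the decomposition contains $P+1$ copies of a cell
$E=E(d,\delta)$ on which $h$ acts in the same way. If $Pd<n(k)$, then the type is $D$ and $P(2d-1)<3$. This means that
$d=1$, $P\leqslant2$ and $h$ lies in a subgroup (II), contrary to the hypothesis. So $Pd\geqslant n(k)$. In the list
of cells, replace $P$ of the copies by $Pd-n(k)$ arbitrary planes, and call the result $\lambda$. Then
$|\lambda|=n-n(k)$. One copy remains, so $|h|$ divides $[\lambda]$.

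If $\ell(\lambda)=1$ here, then $Pd=n(k)$ and $n=(P+1)d$. Let $p$ be odd. In types $B$ and $C$ we get $P(2d-1)=1$,
which gives $(a)$. In type $D$ we get $P(2d-1)=3$ and $\varepsilon=\delta^{P+1}=+$, which gives $(c)$.
\end{proof}

Each group $G$ that we consider has the form $X/Z$, where $Z\leqslant\{\pm1\}$ and $X$ is $S$ or, for odd $q$,
$\Omega(V)$. All $p$-elements of $S$ lie in $X$. For $A\leqslant S$ let $A_G$ be the image of $A\cap X$ in $G$. Then
\begin{equation}\label{e:std}
p^k\exp A_G\in\omega(G)\quad\text{for every standard subgroup $A$ of level $k$.}
\end{equation}
Conversely, write $g\in X$ as $uh$, where $u$ and $h$ are powers of $g$, $|u|=p^k$, and $|h|$ is prime to $p$. The
order of $g$ in $G$ is $p^k$ times the order of $h$ in $G$. So either it divides a number (\ref{e:std}), or $h$ is as
in Proposition \ref{p:main}. To find $\omega(G)$ it is therefore enough to compute the numbers (\ref{e:std}) and to
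see what that proposition adds.

For the computation we need one lemma on abelian groups (compare \cite{BG} and \cite[Lemma 2.3]{GMPS}). Let $q$ be
odd, and let $x_1,\dots,x_s$ generate the cyclic factors of $T_\lambda$. Their orders $q^{d_i}-\delta_i$ are even. Put
$$T_\lambda^0=\{x_1^{a_1}\cdots x_s^{a_s}: a_1+\dots+a_s\text{ is even}\}.$$
Let $z\in T_\lambda$ be the element acting as $-1$ on $W_\lambda$. We call $\lambda$ \textit{balanced} if $s=2$ and
$|x_1|$, $|x_2|$ have the same $2$-part.

\begin{lemma}\label{l:exp}
Let $q$ be odd and $s=\ell(\lambda)\geqslant1$. Both $T_\lambda^0$ and $T_\lambda/\langle z\rangle$ have exponent
$[\lambda]/2$ if $s=1$, and $[\lambda]$ if $s\geqslant2$. If $z\in T^0_\lambda$, then $T_\lambda^0/\langle z\rangle$
has exponent $[\lambda]/4$ if $s=1$, $[\lambda]/2$ if $\lambda$ is balanced, and $[\lambda]$ otherwise.
\end{lemma}

\begin{proof}
Only the $2$-parts are in question, and the case $s=1$ is clear. Let $s\geqslant2$ and let $|x_1|$ have the largest
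$2$-part. The orders of $x_1$ and of $x_1x_2\in T_\lambda^0$ have the same $2$-part as $[\lambda]$. Moreover
$z\notin\langle x_1\rangle$, and $z\notin\langle x_1x_2\rangle$ unless $\lambda$ is balanced. If $\lambda$ is balanced
and $a_1+a_2$ is even, then $(x_1^{a_1}x_2^{a_2})^{[\lambda]/2}=z^{a_1}$. So in that case factoring out $z$ halves the
exponent of $T_\lambda^0$.
\end{proof}

\sect{Spectra of symplectic groups}

In this section $V$ has type $C$. In all the theorems below, $k$ runs over the positive integers and $\lambda$ over
the signed partitions that satisfy the stated conditions. For even $q$, the next theorem also covers
$\Omega_{2n+1}(q)$.

\begin{theorem}\label{t:C}
Let $G$ be $Sp_{2n}(q)$ or $PSp_{2n}(q)$, where $n\geqslant2$. Put $a=|Z(G)|$, $e=|Sp_{2n}(q)|/|G|$ and
$n(k)=\lceil(p^{k-1}+1)/2\rceil$. Then $\omega(G)$ is the set of divisors of the numbers
\begin{itemize}
\item[$1)$] $(q^n\pm1)/e$;
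\item[$2)$] $[\lambda]$, where $|\lambda|=n$ and $\ell(\lambda)\geqslant2$;
\item[$3)$] $p^k[\lambda]$, where $|\lambda|=n-n(k)>0$;
\item[$4)$] $ap^k$, if $n=n(k)$.
\end{itemize}
\end{theorem}

\begin{proof}
The subgroups (0) give 1) and 2), by Lemma \ref{l:exp} if $e=2$. Let $A=Z_U\times T_\lambda$ be a subgroup (I). If
$\lambda$ is empty, then $A_G=Z(G)$, which gives 4). Otherwise $|Z_U|$ divides $[\lambda]$, so $\exp A=[\lambda]$. The
group $T_\lambda$ is trivial on $U$ and hence embeds in $G$. Thus $\exp A_G=[\lambda]$, which gives 3). Proposition
\ref{p:main} adds only divisors of the numbers 3).
\end{proof}

\sect{Standard subgroups of orthogonal groups}

In this section $q$ is odd, $V$ has type $B$ or $D$, and $\Omega=\Omega(V)$. We find the intersections of the standard
subgroups with $\Omega$. The first lemma is a form of \cite[Proposition 4.3]{BG}.

\begin{lemma}\label{l:spin}
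On a quadratic cell $E$, a generator of $T_E$ has nontrivial spinor norm.
\end{lemma}

\begin{proof}
For a unit $y\in E$, the map $\rho_y:x\mapsto-\bar xy/\bar y$ is an isometry of order $2$ whose $(-1)$-eigenspace is
$Ky$. It is the product of the reflections in an orthogonal basis of $Ky$. So $\theta(\rho_y)$ is the determinant of
the quadratic form $b\mapsto\Tr_{K/F}(y\bar yb^2)$ on $K$. This determinant is $N_{K/F}(y\bar y)$ times its value at
$y=1$. Now $\rho_y\rho_1$ is multiplication by $y/\bar y\in T_E$, so modulo squares
$$\theta(y/\bar y)=N_{K/F}(y\bar y).$$
The right side takes every value in $F^*$. Hence $\theta$ is nontrivial on the cyclic group $T_E$.
\end{proof}

\begin{prop}\label{p:omega}
$1)$ If $W_\lambda$ is an orthogonal summand of $V$, then $T_\lambda\cap\Omega=T_\lambda^0$.

$2)$ Let $A=Z_U\times T_\lambda$ be a subgroup {\rm(I)} in type $D$. If $-1_V\in\Omega$, then
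$A\cap\Omega=\langle-1_V\rangle\times T_\lambda^0$. Otherwise $A\cap\Omega\simeq T_\lambda$.

$3)$ If $V=E^{P+1}\perp W_\lambda$, then $(T_E\times T_\lambda)\cap\Omega=T_E\times T_\lambda^0$.
\end{prop}

\begin{proof}
By (F3), the spinor norm is multiplicative on orthogonal sums. So 1) follows from Lemma \ref{l:spin}. Since $P+1$ is
even, $T_E$ has trivial spinor norm on $E^{P+1}$, and 3) follows. In 2) we have
$A=\langle-1_V\rangle\times T_\lambda$, which settles the case $-1_V\in\Omega$. In the other case also
$A=\langle-1_V\rangle\times(A\cap\Omega)$, so $A\cap\Omega\simeq A/\langle-1_V\rangle\simeq T_\lambda$.
\end{proof}

\sect{Spectra of orthogonal groups}\label{s:orth}

We begin with odd dimension.

\begin{theorem}\label{t:B}
Let $q$ be odd, and let $G$ be $SO_{2n+1}(q)$ with $n\geqslant2$ or $\Omega_{2n+1}(q)$ with $n\geqslant3$. Put
$e=|SO_{2n+1}(q):G|$ and $n(k)=(p^{k-1}+1)/2$. Then $\omega(G)$ is the set of divisors of the numbers
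\begin{itemize}
\item[$1)$] $(q^n\pm1)/e$;
\item[$2)$] $[\lambda]$, where $|\lambda|=n$ and $\ell(\lambda)\geqslant2$;
\item[$3)$] $p^k(q^{n-n(k)}\pm1)/e$, where $n(k)<n$;
\item[$4)$] $p^k[\lambda]$, where $|\lambda|=n-n(k)$ and $\ell(\lambda)\geqslant2$;
\item[$5)$] $p^k$, if $n=n(k)$.
\end{itemize}
\end{theorem}

\begin{proof}
In type $B$ we have $Z_U=1$. By Proposition \ref{p:omega}, a standard subgroup $A$ has $A_G=T_\lambda$ if $e=1$, and
$A_G=T_\lambda^0$ if $e=2$. By Lemma \ref{l:exp}, the numbers (\ref{e:std}) are those listed. Proposition \ref{p:main}
adds only divisors of 3) and 4), except possibly when $e=2$ and $(b)$ holds. In that case the order is $2p^k$ and
$n-n(k)=1$. One of the numbers $(q\pm1)/2$ is even, so this order also divides a number 3).
\end{proof}

In even dimension we treat the group $S$ first.

\begin{theorem}\label{t:D}
Let $n\geqslant4$, and let $G$ be $SO^\varepsilon_{2n}(q)$ with $q$ odd or $\Omega^\varepsilon_{2n}(q)$ with $q$ even.
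Put $n(k)=\lceil(p^{k-1}+3)/2\rceil$. Then $\omega(G)$ is the set of divisors of the numbers
\begin{itemize}
\item[$1)$] $[\lambda]$, where $|\lambda|=n$ and $\sgn\lambda=\varepsilon$;
\item[$2)$] $p^k[\lambda]$, where $|\lambda|=n-n(k)>0$;
\item[$3)$] $(2,q-1)p^k$, if $n=n(k)$;
\item[$4)$] $p[q\pm1,[\lambda]]$, where $|\lambda|=n-2$ and $\sgn\lambda=\varepsilon$;
\item[$5)$] $4[q-\delta,[\lambda]]$, where $\delta=\pm$, $|\lambda|=n-3$ and $\sgn\lambda=\varepsilon\delta$, if $p=2$.
\end{itemize}
\end{theorem}

\begin{proof}
Here $A_G=A$. The subgroups (0) give 1), and the subgroups (I) give 2) and 3). The subgroups (II) give 4) when $P=1$
and 5) when $P=2$. Proposition \ref{p:main} adds only divisors of the numbers 2).
\end{proof}

\begin{theorem}\label{t:Omega}
Let $q$ be odd, $n\geqslant4$, and let $G$ be $\Omega^\varepsilon_{2n}(q)$ or $P\Omega^\varepsilon_{2n}(q)$. Put
$a=|Z(G)|$ and $e=|\Omega^\varepsilon_{2n}(q)|/|G|$, so that $ae=(4,q^n-\varepsilon)/2$. Put $n(k)=(p^{k-1}+3)/2$.
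Then $\omega(G)$ is the set of divisors of the numbers
\begin{itemize}
\item[$1)$] $(q^n-\varepsilon)/(2e)$;
\item[$2)$] $[\lambda]/e$ for balanced $\lambda$ and $[\lambda]$ for all other $\lambda$, where $|\lambda|=n$,
$\sgn\lambda=\varepsilon$ and $\ell(\lambda)\geqslant2$;
\item[$3)$] $p^k[a,(q^{n-n(k)}\pm1)/(ae)]$, where $n(k)<n$;
\item[$4)$] $p^k[\lambda]$, where $|\lambda|=n-n(k)$ and $\ell(\lambda)\geqslant2$;
\item[$5)$] $ap^k$, if $n=n(k)$;
\item[$6)$] $p[q\pm1,(q^{n-2}-\varepsilon)/2]$;
\item[$7)$] $p[q\pm1,[\lambda]]$, where $|\lambda|=n-2$, $\sgn\lambda=\varepsilon$ and $\ell(\lambda)\geqslant2$;
\item[$8)$] $p(q^2\pm1)$, if $G=\Omega_8^+(q)$;
\item[$9)$] $9(q\pm1)$, if $G=\Omega_8^+(q)$ and $p=3$.
\end{itemize}
\end{theorem}

\begin{proof}
We compute the numbers (\ref{e:std}) by Proposition \ref{p:omega} and Lemma \ref{l:exp}. For a subgroup (0), the group
$A_G$ is $T_\lambda^0$ if $e=1$ and $T_\lambda^0/\langle z\rangle$ if $e=2$. This gives 1) and 2).

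For a subgroup (I), the group $A_G$ is isomorphic to $T_\lambda$ if $ae=1$, to $\langle-1_V\rangle\times T_\lambda^0$
if $a=2$, and to $T_\lambda^0$ if $e=2$. This gives 3) for $\ell(\lambda)=1$, 4) for $\ell(\lambda)\geqslant2$, and 5)
for empty $\lambda$.

For a subgroup (II), we have $P=1$ and $A\cap\Omega=T_E\times T_\lambda^0$, with $\lambda$ nonempty. Neither factor
contains $-1_V$, so both embed in $G$. Hence $\exp A_G=[q-\delta,\exp T_\lambda^0]$, which gives 6) and 7).

Proposition \ref{p:main} adds only divisors of 4), except in case $(c)$. In that case $T_E$ lies in $\Omega_8^+(q)$ by
Proposition \ref{p:omega}, and it commutes with an element of order $p^k$ by Lemma \ref{l:unip}. Both signs $\delta$
occur, because $P+1$ is even. For $G=\Omega_8^+(q)$ we obtain the numbers $p^k(q^d-\delta)$, which are 8) and 9). For
$G=P\Omega_8^+(q)$ we obtain their halves, since $-1_V\in T_E$, and these already appear in 3).
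\end{proof}

Following \cite{But}, let $\mu_m(G)$ consist of the members of $\omega(G)$ that are maximal under divisibility and are
neither powers of $p$ nor prime to $p$. Every maximal member of $\omega(G)$ occurs in the corresponding list above. So
we have the following statement.

\begin{cor}\label{c:nu}
Let $G$ be a group from one of Theorems {\rm\ref{t:C}--\ref{t:Omega}}. Let $\nu(G)$ consist of the multiples of $p$
listed in that theorem, omitting the number listed for $n=n(k)$ when it equals $p^k$. Then
$\mu_m(G)\subseteq\nu(G)\subseteq\omega(G)$.
\end{cor}

Apart from the sign discussed below, these are the results of \cite{But}. Theorem \ref{t:C} gives its Corollaries 1--3,
Theorem \ref{t:B} its Corollaries 5 and 6, Theorem \ref{t:D} its Corollaries 4 and 7, and Theorem \ref{t:Omega} its
Corollaries 8 and 9. Corollary \ref{c:nu} gives its Theorems 1--9. The list in \cite[Corollary 4]{But} leaves out those
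numbers 5) of Theorem \ref{t:D} in which $\delta=+$ and some $\delta_i=+$. For them $q-1$ divides $[\lambda]$, so they
already occur in 2).

\begin{rem}
For $G=\Omega^\varepsilon_{2n}(q)$, Theorem 8 and Corollary 8 in the arXiv version of \cite{But} have, in place of
item 3) of Theorem \ref{t:Omega}, the numbers
$$p^k[d_k,m/d_k],\quad\text{where } m=q^{n-n(k)}-\delta,\quad d_k=(4,q^{n(k)}-\varepsilon)/2.$$
In the definition of $d_k$, the sign $\varepsilon$ of $V$ should be the sign $\varepsilon\delta$ of $U$, in line with
\cite[Lemma 4.2]{But}. After this change the two formulas agree: if $4$ divides $m$, then $d_k=a$, and otherwise both
give $p^km$.

The change is necessary. For $\Omega_{12}^+(3)$ and $k=2$, the printed formula gives $9\cdot28$. The multiples of $9$
listed in Theorem \ref{t:Omega} for this group are $9\cdot14$, $9\cdot26$, $54$, and the numbers $9[\lambda]$ with
$|\lambda|=3$ and $\ell(\lambda)\geqslant2$. Only the first is divisible by $7$, so $9\cdot28$ is not an element order.
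\end{rem}

\begin{thebibliography}{99}

\bibitem{But} A.~A. Buturlakin, Spectra of finite symplectic and orthogonal groups, \textit{Siberian Adv. Math.}
\textbf{21} (2011), 176--210; arXiv:1102.3021. Statement numbers refer to the arXiv version.

\bibitem{BG} A.~A. Buturlakin and M.~A. Grechkoseeva, The cyclic structure of maximal tori of the finite classical
groups, \textit{Algebra Logic} \textbf{46} (2007), 73--89.

\bibitem{Car1} R.~W. Carter, Centralizers of semisimple elements in finite groups of Lie type, \textit{Proc. London
Math. Soc.} (3) \textbf{37} (1978), 491--507.

\bibitem{Car2} R.~W. Carter, Centralizers of semisimple elements in the finite classical groups, \textit{Proc. London
Math. Soc.} (3) \textbf{42} (1981), 1--41.

\bibitem{Gr} M.~A. Grechkoseeva, On spectra of almost simple groups with symplectic or orthogonal socle,
\textit{Sibirsk. Mat. Zh.} \textbf{57} (2016), no.~4, 746--754.

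\bibitem{GSV} M.~A. Grechkoseeva, A.~M. Staroletov and A.~V. Vasil'ev, The problem of recognition of finite simple
groups by element orders is solved, arXiv:2608.01754.

\bibitem{GMPS} S. Guest, J. Morris, C.~E. Praeger and P. Spiga, On the maximum orders of elements of finite almost
simple groups and primitive permutation groups, arXiv:1301.5166.

\bibitem{Hup} B. Huppert, Isometrien von Vektorr\"aumen I, \textit{Arch. Math.} \textbf{35} (1980), 164--176.

\bibitem{KS} W.~M. Kantor and \'A. Seress, Large element orders and the characteristic of Lie-type simple groups,
\textit{J. Algebra} \textbf{322} (2009), 802--832.

\bibitem{KL} P. Kleidman and M. Liebeck, \textit{The Subgroup Structure of the Finite Classical Groups}, Cambridge
University Press, 1990.

\bibitem{Mil} J. Milnor, On isometries of inner product spaces, \textit{Invent. Math.} \textbf{8} (1969), 83--97.

\bibitem{Spi} P. Spiga, The maximum order of the elements of a finite symplectic group of even characteristic,
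arXiv:1302.0359.

\bibitem{Tay} D.~E. Taylor, \textit{The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.

\bibitem{Tes} D.~M. Testerman, $A_1$-type overgroups of elements of order $p$ in semisimple algebraic groups and the
associated finite groups, \textit{J. Algebra} \textbf{177} (1995), 34--76.

\bibitem{Wall} G.~E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \textit{J.
Austral. Math. Soc.} \textbf{3} (1963), 1--62.

\end{thebibliography}

\end{document}
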